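\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\U{{\mathrm U}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\bE{{\mathbf E}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Var{\operatorname{Var}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cQ{{\mathcal Q}}
\def\sk{{\mathsf k}}
\def\bn{{\mathbf n}}
\def\bl{{\boldsymbol\lambda}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Wilson loops on compact surfaces:\\ optimal estimates uniform in the area and the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

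\begin{document}
\maketitle

\begin{abstract}
We study Wilson loops in two-dimensional Yang--Mills theory with structure group $\U(N)$, on a closed orientable surface of any genus $g\geq1$ and any area. For a contractible simple loop, we expand the expectation and the variance to order $N^{-2}$, with a remainder $O(N^{-3})$ whose constant is absolute, and we find the asymptotically best constants in the resulting bounds. For the expectation, the best constant is reached on tori of area of order $1/N$, and exceeds every value obtained at fixed area. For an arbitrary loop, we prove that the expectation is within $C/N^2$ of the master field, where $C$ depends only on the number of double points. The variance obeys the same bound, with one exception: for a noncontractible loop on a torus of area $T\leq 1$, it has order $\min(N,1/T)/N^2$. We also compute the first correction to the master field for every loop on a small torus.
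\end{abstract}

\section{Introduction}

\subsection{Yang--Mills measure and Wilson loops}

Let $\Sigma_{g,T}$ be a closed connected orientable surface of genus $g\geq1$ and area $T>0$. We equip $\mathfrak u(N)$ with the inner product $N\Tr(X^*Y)$, write $p_t$ for the heat kernel on $\U(N)$, and set $\tr=\frac1N\Tr$. Given a graph on $\Sigma_{g,T}$ whose faces $f$ are disks, of areas $a_f$, the Yang--Mills measure on the edge variables is
\begin{equation}\label{eq:DS}
\frac1{Z_N(g,T)}\prod_f p_{a_f}(h_{\partial f})\,dh .
\end{equation}
These measures are consistent under subdivision \cite{Lev1}. They define the holonomy $H_\ell$ of a loop $\ell$ and its \emph{Wilson loop} $\tr H_\ell$. All our loops are smooth immersed curves whose multiple points are transverse double points.

As $N\to\infty$ with the surface fixed, $\tr H_\ell$ converges in probability to the \emph{master field} $\Phi(\ell)$. This was proved in \cite{DL2} for $g=1$ and in \cite{Dah} for $g\geq2$. If $\ell$ is not contractible, then $\Phi(\ell)=0$. Otherwise $\Phi(\ell)$ is the value of the planar master field \cite{Lev2} on a lift $\tilde\ell$ of $\ell$ to the universal cover. For a simple loop bounding a disk of area $t$, it equals $e^{-t/2}$.

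In this last case, Lemoine \cite{Lem2} proved that $\E[\tr H_\ell]-e^{-t/2}$ and $\Var[\tr H_\ell]$ are $O(N^{-2})$ for $g\geq2$ and $O(N^{-1+\varepsilon})$ for $g=1$, with constants depending on the surface, and he conjectured that the second rate can be improved. We look here for the optimal estimates when the genus, the area and the loop are all allowed to vary with $N$.

\subsection{Highest weights and a Fermi gas}

A highest weight $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\Z^N$ has a character $\chi_\lambda$, a dimension $d_\lambda$ and a Casimir number
\begin{equation}\label{eq:c2}
c_2(\lambda)=\frac1N\Big(\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\Big).
\end{equation}
We put $m(\lambda)=\frac1N\sum_i\lambda_i$ and $c_2^0=c_2-m^2$, and we let $\nu(\lambda)$ be the number of distinct parts of $\lambda$. Brackets $\langle\cdot\rangle$ denote the expectation under the probability measure $Z_N(g,T)^{-1}d_\lambda^{2-2g}e^{-Tc_2(\lambda)/2}$. Our results involve three averages:
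\[
\cE=\langle c_2\rangle,\qquad \cE^0=\langle c_2^0\rangle,\qquad \cS=\langle\nu\rangle .
\]
For fixed $T$ they are bounded in $N$. On a small torus they are large, and are described by a Fermi gas. For $\tau>0$, let $f_\tau(z)=(1+e^{z^2/2-\xi})^{-1}$, where $\xi$ is chosen so that $\int_\R f_\tau=\sqrt\tau$, and set
\[
\kappa(\tau)=\frac{\sqrt\tau}2\int_\R z^2f_\tau(z)\,dz-\frac{\tau^2}{24},\qquad
\sigma(\tau)=\sqrt\tau\int_\R f_\tau(1-f_\tau).
\]
These functions extend continuously to $[0,\infty]$, with $\kappa(0)=\sigma(0)=0$, $\kappa(\infty)=2\pi^2/3$ and $\sigma(\infty)=4$. We show in Proposition \ref{prop:fermi} that for $g=1$,
\[
\tfrac12T^2\cE\to\kappa(\tau)\quad\text{and}\quad T\cS\to\sigma(\tau)\qquad\text{as }N\to\infty,\ T\to0,\ NT\to\tau,
\]
and that $\cS$ has order $\min(N,1/T)$ throughout the range $T\leq1$.

\subsection{Main results}

We begin with simple loops. Put $\varrho(t)=e^t-1-t-t^2/2$.

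\begin{theorem}\label{thm:simple}
Let $\ell$ be a simple loop on $\Sigma_{g,T}$ bounding a disk of area $t$. For all $N\geq1$, $g\geq1$ and $0<t<T$, we have $\E[\tr H_\ell]>e^{-t/2}$ and
\begin{align}
\E[\tr H_\ell]&=e^{-t/2}\Big(1+\frac{t^2\cE+\varrho(t)\cE^0}{2N^2}\Big)+O(N^{-3}),\label{eq:exp}\\
\Var[\tr H_\ell]&=\frac{1-e^{-t}-t^2e^{-t}(\cE-\cE^0)}{N^2}+O(N^{-3}),\label{eq:var}
\end{align}
where the implied constants are absolute.
\end{theorem}

\begin{theorem}\label{thm:best}
In the same setting, with suprema taken over all $g\geq1$ and $0<t<T$,
\[
\lim_{N\to\infty}N^2\sup\big(\E[\tr H_\ell]-e^{-t/2}\big)=\kappa_*:=\max_{\tau}\kappa(\tau),\qquad
\lim_{N\to\infty}N^2\sup\Var[\tr H_\ell]=1 .
\]
Moreover $\kappa_*>2\pi^2/3$, whereas $\limsup_N N^2(\E[\tr H_\ell]-e^{-t/2})\leq2\pi^2/3$ for fixed $g,T,t$.
\end{theorem}

The constant $\kappa_*$ is thus larger than any first coefficient of a $1/N$ expansion at fixed area. We do not know whether the bound $\kappa_*/N^2$ holds for each finite $N$. The uniform rate extends to all loops.

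\begin{theorem}\label{thm:all}
For every $n\geq0$ there is a constant $C_n$ such that, for all $N\geq1$, $g\geq1$, $T>0$ and every loop $\ell$ on $\Sigma_{g,T}$ with $n$ double points,
\[
\big|\E[\tr H_\ell]-\Phi(\ell)\big|\leq\frac{C_n}{N^2}.
\]
Furthermore,
\begin{itemize}
\item if $g\geq2$, or if $\ell$ is contractible, then $\Var[\tr H_\ell]\leq C_n/N^2$;
\item if $g=1$ and $\ell$ is not contractible, then $\big|\Var[\tr H_\ell]-\cS/N^2\big|\leq C_n/N^2$.
\end{itemize}
\end{theorem}

In the last case the best bound on the variance that is uniform in $T$ has order $1/N$, and the leading term on a small torus is the same for all noncontractible loops.

For a contractible loop $\ell$ on a torus, let $\bn_{\tilde\ell}$ be the winding number function of a lift, and let $\bn_\ell(x)$ be the sum of $\bn_{\tilde\ell}$ over the preimages of $x$. Define
\[
\cA(\ell)=\int_{\R^2}\bn_{\tilde\ell},\qquad
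\cB(\ell)=\int_{\Sigma_{1,T}}\bn_\ell^2-\int_{\R^2}\bn_{\tilde\ell}^2,\qquad
\cQ(\ell)=\tfrac12\cA(\ell)^2\cE-\tfrac12\cB(\ell)\cS .
\]
Thus $\cA$ is the algebraic area, and $\cB$ measures the overlap of $\tilde\ell$ with its translates.

\begin{theorem}\label{thm:torus}
Let $\ell$ be a contractible loop with $n$ double points on a torus of area $T\leq1$. For all $N\geq1$,
\[
\E[\tr H_\ell]=\Phi(\ell)+\frac{\cQ(\ell)}{N^2}+O\Big(\frac T{N^2}\Big),\qquad \Var[\tr H_\ell]=O\Big(\frac T{N^2}\Big),
\]
where the implied constants depend only on $n$.
\end{theorem}

In particular, if $N\to\infty$, $T\to0$ and $NT\to\tau$, then $N^2(\E[\tr H_\ell]-\Phi(\ell))$ equals $\kappa(\tau)(\cA/T)^2-\sigma(\tau)\cB/(2T)+o(1)$.

\subsection{Related works}

\subsubsection{Yang--Mills theory}

Convergence for loops contained in a disk is due to Dahlqvist and Lemoine \cite{DL1}. The formula for the expectation in Proposition \ref{prop:exact} is that of \cite{Lem2}, written in terms of the Perelomov--Popov measure \cite{PP,BG}. Lemoine and Ma\"ida \cite{LM} expanded the partition function of the torus at fixed area. L\'evy \cite{Lev3} recently gave an exact formula for the coefficients which we only bound in Lemma \ref{lem:char}.

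The idea of deforming loops along the Makeenko--Migdal equations is due to Hall \cite{Hal} and to Dahlqvist and Norris \cite{DN}, and was developed in positive genus in \cite{DL2}. These deformations preserve the algebraic area, which obstructs the reduction of a contractible loop to a simple one; in \cite{DL2} this is overcome by adding twists to the loop. We let the areas become negative instead. Every Reidemeister move is then available, and the estimates that need positivity are recovered by analytic continuation.

\subsubsection{Expansions in $1/N$}

The fermionic description of the model is classical \cite{Dou}, as is the formal $1/N$ expansion of Gross and Taylor \cite{GT}. The regime where $NT$ is fixed was studied for the chiral partition function by Griguolo, Seminara and Szabo \cite{GSS}. For the Atiyah--Bott--Goldman measure, expansions of Wilson loops were proved by Magee \cite{Mag}. Section \ref{sec:large}, which treats $g\geq2$ and large tori, combines his truncation argument with the polynomial method of \cite{CGTV,MS}, and takes the value of the limit from \cite{DL2,Dah}. That approach does not reach small tori, which require most of our work.

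\tableofcontents

\section{Preliminary tools}

Constants denoted by $C$, or implied by $O(\cdot)$, never depend on $N$ or on the areas. In Sections \ref{sec:cas}, \ref{sec:branch} and \ref{sec:simple} they do not depend on $g$ either. We write $\bar T=\min(T,1)$ and $N_T=\min(N,1/T)$, and $\|\cdot\|_p$ denotes an $L^p$ norm.

\subsection{Casimir numbers}\label{sec:cas}

Let $\theta(T)=\sum_{q\in\Z}e^{-Tq^2/2}$. By Poisson summation, $\sqrt T\,\theta(T)$ is increasing and $\sum_qe^{-T(q+x)^2/2}\leq\theta(T)$ for real $x$. Constant weights give $Z_N(g,T)\geq\theta(T)\geq1$. The dual weight $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$ has the same probability as $\lambda$.

Write $\lambda=(q+\alpha_1,q+\alpha_2,\dots,q,\dots,q-\beta_2,q-\beta_1)$, where $q=\lambda_{\lceil N/2\rceil}$ and $\alpha,\beta$ are partitions. The \emph{class} of $\lambda$ is $(\alpha,\beta)$, and its \emph{size} is
\[
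\sk(\lambda)=|\alpha|+|\beta|=\sum_{j<N}\min(j,N-j)(\lambda_j-\lambda_{j+1}).
\]
Both $d_\lambda$ and $c_2^0$ depend only on the class, and there are $e^{O(\sqrt k)}$ classes of size $k$. From \eqref{eq:c2} we get
\begin{equation}\label{eq:elem}
c_2^0\geq\frac{\sk}2,\qquad \nu\leq1+\sqrt{8c_2},\qquad \sum_i\lambda_i^2\leq Nc_2,\qquad \max_i|\lambda_i|\leq c_2 .
\end{equation}
The second bound follows from the first because $\sk\geq(\nu-1)^2/4$. For the last one, use $Nc_2\geq\lambda_1^2+\sum_{j\geq2}(\lambda_j^2+\lambda_1-\lambda_j)\geq N\lambda_1$ and duality. In particular $c_2\geq1$ when $\lambda\neq0$. We quote two results.

\begin{theorem}\label{thm:quoted}
\begin{enumerate}
\item \emph{\cite{Lem1}} As $N\to\infty$, we have $Z_N(1,T)\to\theta(T)\prod_{j\geq1}(1-e^{-jT/2})^{-2}$, and $Z_N(g,T)\to\theta(T)$ for $g\geq2$.
\item \emph{(\cite[Proposition 3.1]{Dah}, after \cite{GLM,Mag})} For every $A>0$ there are $k_0$ and $C$ such that, for all $N$, the sum of $d_\lambda^{-2}$ over the classes of size greater than $k_0$ is at most $CN^{-A}$. In particular the sum over all classes is bounded in $N$.
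\end{enumerate}
\end{theorem}

We view $\lambda$ as a configuration of particles at the sites $y_i=\lambda_i-i+\frac{N+1}2$, so that
\begin{equation}\label{eq:particles}
c_2(\lambda)=\frac1N\sum_iy_i^2-\frac{N^2-1}{12}.
\end{equation}

\begin{lemma}\label{lem:mom}
Fix $p\geq1$ and $M>0$. For $T\leq1$,
\[
\|c_2\|_p\leq CN_T/T,\qquad \|\nu\|_p\leq CN_T,\qquad\|m\|_p\leq CT^{-1/2},\qquad\langle e^{MT\sqrt{c_2}}\rangle\leq C,
\]
and $\|c_2\|_p\leq C/T$ if $g\geq2$. Set $\zeta=\min(c_2/2,\,1+2\sqrt{c_2})$. Then for all $T>0$,
\begin{equation}\label{eq:dom}
\big\langle(1+\bar T^2c_2)^pe^{T\zeta}\big\rangle\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Let $T\leq1$. We claim that $\langle e^{Tc_2/4}\rangle=Z_N(g,T/2)/Z_N(g,T)$ is at most $e^{CN_T}$, and at most $C$ if $g\geq2$. For $g\geq2$, Theorem \ref{thm:quoted} gives $Z_N(g,T/2)\leq C\theta(T/2)\leq C\theta(T)$. For $g=1$, \eqref{eq:elem} gives
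\[
Z_N(1,T)\leq\theta(T)\prod_{j\geq1}(1-e^{-jT/4})^{-2}\leq e^{C/T},
\]
which settles the case $NT\geq1$. If $NT\leq1$, put $A=\sqrt{N/T}\geq N$. The sum over configurations of $\prod_ie^{-y_i^2/4A^2}$ is at most $(CA)^N/N!$. The sum of $\prod_ie^{-y_i^2/2A^2}$ is at least $e^{-2N}(2A)^N/N!$, as one sees by keeping the sites $|y|\leq2A$. The claim follows from \eqref{eq:particles}.

The claim implies the bounds on $c_2$, and then the bound on $\nu$ by \eqref{eq:elem} and $\nu\leq N$. Next, $MT\sqrt{c_2}\leq M^2+T^2c_2/4$, and $\langle e^{T^2c_2/4}\rangle\leq e^{CTN_T}\leq C$ by Jensen's inequality. Given the class, $m$ is a discrete Gaussian variable on a coset of $\Z$, which gives the bound on $m$.

These bounds imply \eqref{eq:dom} for $T\leq1$. For $T\geq1$, we have $e^{T(\zeta-c_2/2)}\leq e^{\zeta-c_2/2}$, so the left side of \eqref{eq:dom} is at most $CZ_N(1,1/2)\leq C$.
\end{proof}

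\subsection{Branching rules}\label{sec:branch}

Put $x_i=\lambda_i-i+1$ and $p_i=d_{\lambda+e_i}/(Nd_\lambda)$, with $p_i=0$ if $\lambda+e_i$ is not a highest weight. By Weyl's dimension formula,
\begin{equation}\label{eq:Q}
Q_\lambda(z):=\prod_i\Big(1+\frac1{z-x_i}\Big)=1+\sum_i\frac{Np_i}{z-x_i},\qquad\text{and}\quad c_2(\lambda+e_i)-c_2(\lambda)=1+\frac{2x_i}N .
\end{equation}
Let $X$ take the value $x_i/N$ with probability $p_i$. We write $\bE_\lambda$ for the corresponding expectation, and $\Lambda_\lambda(s)=\bE_\lambda[e^{-sX}]$.

\begin{lemma}\label{lem:PP}
We have $\bE_\lambda X=m/N$, $\bE_\lambda X^2=c_2/N^2$ and $\bE_\lambda X^3+\bE_{\lambda^*}X^3=-c_2^0/N^2$. Almost surely,
\begin{equation}\label{eq:support}
|X|\leq1+\sqrt{c_2},\qquad|X(X+1)|\leq3c_2/N .
\end{equation}
If $\mu=\lambda+e_i$ is a highest weight, then for real $s$,
\begin{equation}\label{eq:lip}
|\Lambda_\mu(s)-\Lambda_\lambda(s)|\leq\frac{|s|+s^2}{N^2}\,e^{|s|(2+\sqrt{c_2(\lambda)})} .
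\end{equation}
\end{lemma}

\begin{proof}
With $u=z+N/2$, we have $Q_\lambda=\prod_i(u-y_i+\frac12)/(u-y_i-\frac12)$, so that
\[
\log Q_\lambda=\frac Nu+\frac{Nm}{u^2}+\frac{Nc_2+N^3/12}{u^3}+\frac{\sum_iy_i^3+Nm/4}{u^4}+O(u^{-5}).
\]
The coefficient of $u^{-j-1}$ in $Q_\lambda$ is $N^{j+1}\bE_\lambda(X+\frac12)^j$, and duality changes the signs of the $y_i$. This gives the moments.

Write $X=\lambda_i/N-v$ with $v=(i-1)/N$. If $p_i>0$, then $i=1$ or $\lambda_{i-1}>\lambda_i$, so $v(1-v)\leq c_2/N$ by \eqref{eq:c2}. Now \eqref{eq:support} follows from \eqref{eq:elem} and $X(X+1)=-v(1-v)+(1-2v)\lambda_i/N+\lambda_i^2/N^2$.

Finally, $Q_\mu-Q_\lambda=Q_\mu/(z-x_i)^2$. Integrate this against $f(z)=e^{-sz/N}$ on a large circle. In terms of divided differences,
\[
\Lambda_\mu(s)-\Lambda_\lambda(s)=\tfrac1Nf'(x_i)+\bE_\mu f[x_i,x_i,NX],
\]
which implies \eqref{eq:lip}.
\end{proof}

Let $h_s(x)=\frac12\int_0^s(s-u)^2e^{-ux}du$. Then $e^{-sx}=1-sx+s^2x^2/2-x^3h_s(x)$ and $h_s(-1)=\varrho(s)$. Lemma \ref{lem:PP} and duality give
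\begin{equation}\label{eq:taylor}
\langle\Lambda_\lambda(s)\rangle=1+\frac{s^2\cE+\varrho(s)\cE^0}{2N^2}-\Big\langle\bE_\lambda\big[X^3(h_s(X)-h_s(-1))\big]\Big\rangle .
\end{equation}

\begin{lemma}\label{lem:small}
Fix $K$ and $p$. For $T\leq1$ and real $s$ with $|s|\leq KT$,
\[
\|\Lambda_\lambda(s)-1\|_p\leq C\frac{\sqrt T}N,\qquad\langle\Lambda_\lambda(s)\rangle=1+\frac{s^2\cE}{2N^2}+O\Big(\frac T{N^2}\Big).
\]
\end{lemma}

\begin{proof}
We have $|\Lambda_\lambda(s)-1|\leq C(T|m|/N+T^2c_2N^{-2}e^{KT\sqrt{c_2}})$. By \eqref{eq:support}, the last term of \eqref{eq:taylor} is at most $CT^4N^{-3}\langle c_2^2e^{KT\sqrt{c_2}}\rangle$ in absolute value, and $|\varrho(s)|\leq CT^3$. Apply Lemma \ref{lem:mom}, which gives $\|T^2c_2\|_{p'}\leq C\min(1,\sqrt{NT})$ for every fixed $p'$.
\end{proof}

\subsection{The Fermi gas}

In this subsection $g=1$. We denote by $\varepsilon_y\in\{0,1\}$ the occupation number of the site $y$. Note that $\nu=\sum_y\varepsilon_y(1-\varepsilon_{y+1})$.

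\begin{proposition}\label{prop:fermi}
If $N\to\infty$, $T\to0$ and $NT\to\tau\in[0,\infty]$, then $T^2\cE/2\to\kappa(\tau)$ and $\cS\sim\sigma(NT)/T$. For all $N$ and all $T\leq1$, we have $N_T/C\leq\cS\leq CN_T$. Finally, $\kappa_*>2\pi^2/3$.
\end{proposition}

\begin{proof}
Put $J_0=\int f_\tau=\sqrt\tau$, $G(z)=\log(1+e^{\xi-z^2/2})$ and $J_2=\int z^2f_\tau=\int G$. Set
\[
F(\tau)=\sqrt\tau J_2-\xi\tau+\tau^2/24 .
\]
This expression is stationary in $\xi$, so $\kappa=F-\tau F'$. As $\tau\to0$ we have $\kappa\to0$ and $\sigma\sim\tau$. As $\tau\to\infty$, the Sommerfeld expansion gives, with $x=\pi^2/\xi^2$,
\[
J_0=2\sqrt{2\xi}\Big(1-\frac x{24}-\frac{7x^2}{384}+O(x^3)\Big),\qquad J_2=\frac23(2\xi)^{3/2}\Big(1+\frac x8+\frac{7x^2}{640}+O(x^3)\Big),
\]
and $\int f_\tau(1-f_\tau)\sim\sqrt{2/\xi}$. Hence $F\to2\pi^2/3$, $\sigma\to4$ and
\[
\kappa=\frac{J_0J_2}2-\frac{J_0^4}{24}=\frac{2\pi^2}3+\frac{2\pi^4}{15\xi^2}+O(\xi^{-4}).
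\]
This proves the last assertion, and shows that $\sigma(\tau)$ has order $\min(\tau,1)$.

Let $h=\sqrt{T/N}$ and $f=f_{NT}$, and let the $\varepsilon_y$ be independent Bernoulli variables with means $f(hy)$. By \eqref{eq:particles}, conditioning on $\mathcal N:=\sum_y\varepsilon_y=N$ gives the law of $\lambda$. The functions $f$ and $f(1-f)$ have bounded total variation, uniformly in $NT$. So $\mathcal N$ has mean $N+O(1)$ and variance $V=\sigma(NT)/T+O(1)$.

Suppose that $N_T\to\infty$, so that $V\to\infty$. The characteristic function of $\mathcal N$ is bounded by $e^{-2V\sin^2(u/2)}$. The central limit theorem and Fourier inversion therefore give $P:=\mathbb P(\mathcal N=N)\sim(2\pi V)^{-1/2}$. Before conditioning, $\nu$ has mean $V+O(1)$. Its variance is at most its mean, because neighbouring summands exclude each other and the others are independent. Therefore $\langle(\nu-V)^2\rangle\leq CV/P$, and $\cS=V+O(V^{3/4})$. Together with $1\leq\cS\leq CN_T$, this proves the statements on $\cS$.

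By \eqref{eq:particles} again,
\[
\log Z_N(1,T)=\sum_yG(hy)-\xi N+\frac{T(N^2-1)}{24}+\log P .
\]
Since $G''=-f+z^2f(1-f)$, we have $\int|G''|\leq2\sqrt{NT}$, and the midpoint rule gives $\sum_yG(hy)=J_2/h+O(T)$. Thus $T\log Z_N(1,T)=F(NT)+o(1)$. If $\tau\in(0,\infty]$, the convex functions $u\mapsto T\log Z_N(1,uT)$ converge to $F(u\tau)/u$, so their derivatives at $u=1$ converge too. This is the statement $T^2\cE/2\to\kappa(\tau)$. For $\tau=0$ it follows from Lemma \ref{lem:mom}.
\end{proof}

For $k\geq1$, let $R_k(\lambda)$ be the set of weights obtained by moving one particle $k$ sites to the right, onto a vacant site. The Murnaghan--Nakayama rule reads
\begin{equation}\label{eq:MN}
\Tr(U^k)\chi_\lambda(U)=\sum_{\mu\in R_k(\lambda)}\pm\chi_\mu(U).
\end{equation}

\begin{lemma}\label{lem:ribbon}
Fix $k$ and $K$. For $T\leq1$ and real $s$ with $|s|\leq KT$,
\[
\Big\langle\sum_{\mu\in R_k(\lambda)}e^{-s(c_2(\mu)-c_2(\lambda))/2}\Big\rangle=\cS+O(1),\qquad\Big\langle\int|\Tr U^k|^4|\chi_\lambda(U)|^2dU\Big\rangle\leq CN_T^2 .
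\]
\end{lemma}

\begin{proof}
Let $\nu_k=\#R_k(\lambda)$, so that $\nu_1=\nu$ and $\nu_k\leq k\nu$. Moving the particle $i$ changes $c_2$ by $O(1+|\lambda_i|/N)$, and $\sum_i|\lambda_i|/N\leq\sqrt{c_2}$. Hence
\begin{equation}\label{eq:rib}
\Big\langle\sum_{\mu\in R_k(\lambda)}\big|e^{-s(c_2(\mu)-c_2(\lambda))/2}-1\big|\Big\rangle\leq CT\big\langle(\nu+\sqrt{c_2})e^{CT\sqrt{c_2}}\big\rangle\leq C .
\end{equation}
For $j\geq1$, the difference $\nu_{j+1}-\nu_j$ is the number of sites $y$ such that $(\varepsilon_y,\varepsilon_{y+j},\varepsilon_{y+j+1})$ equals $(1,1,0)$, minus the number such that it equals $(1,0,1)$. Moving the particle from $y+j$ to $y+j+1$ is a bijection between marked configurations of these two kinds. So $|\langle\nu_{j+1}-\nu_j\rangle|$ is bounded by the left side of \eqref{eq:rib} with $k=1$ and $s=T$. The first estimate follows.

For the second, apply \eqref{eq:MN} twice. There are at most $\nu_k(\nu_k+1)$ sequences of two moves, and at most two of them lead to the same weight. The integral is thus at most $2\nu_k(\nu_k+1)$.
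\end{proof}

\subsection{Multiloops}

A \emph{multiloop} $L=(\ell_1,\dots,\ell_r)$ is a finite family of loops in general position. Its \emph{regions} are the components $F$ of its complement, and $a=(a_F)$ is the vector of their areas. We put $W_L(a)=\E[\prod_i\tr H_{\ell_i}]$ and $\Phi_L(a)=\prod_i\Phi(\ell_i)$.

\begin{lemma}\label{lem:char}
On a surface of genus $g\geq0$,
\begin{equation}\label{eq:char}
Z_N(g,T)W_L(a)=\sum_\bl I(\bl)\exp\Big(-\frac12\sum_Fa_Fc_2(\lambda_F)\Big),
\end{equation}
where $\bl=(\lambda_F)$ runs over the assignments of highest weights to regions that change by some $\pm e_i$ across each arc of $L$. There is an integer $p=p(L)$ such that $|I(\bl)|\leq N^pd_{\lambda_F}^{2-2g}$ for every $F$. Adding a handle inside $F$ multiplies $I(\bl)$ by $d_{\lambda_F}^{-2}$.
\end{lemma}

\begin{proof}
Complete $L$ into a graph with $n_0$ vertices, $n_1$ edges and $n_2$ faces, all disks. Expanding the heat kernels in \eqref{eq:DS} gives the coefficients
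\begin{equation}\label{eq:I}
I(\bl)=\int\prod_i\tr h_{\ell_i}\prod_fd_{\lambda_f}\chi_{\lambda_f}(h_{\partial f})\,dh .
\end{equation}
By Schur's lemma and Pieri's rule, the integral over an edge vanishes unless the weights on its two sides are equal (for an added edge) or differ by one box (for an edge of $L$). When it does not vanish, it is the orthogonal projection onto the unit vector $d_\mu^{-1/2}\iota$, where $\iota$ is an isometric intertwiner from $V_\mu$ into $V_\lambda$ or $V_\lambda\otimes\C^N$.

Assign one copy of $\iota$, or of its adjoint, to each end of the edge. At most two strands pass through a vertex. Once their indices in $\C^N$ are fixed, the vertex contributes the trace of a product of operators of norm at most $1$. Hence $|I(\bl)|\leq N^{2n_0}d_{\max}^{n_0+n_2}d_{\min}^{-n_1}$, where $d_{\max}$ and $d_{\min}$ are the extreme dimensions in $\bl$. Adjacent dimensions differ by a factor at most $N$, and $n_0-n_1+n_2=2-2g$. This proves the bound. The last assertion follows from $\int\chi_\lambda(x[y,z])\,dy\,dz=\chi_\lambda(x)/d_\lambda^2$.
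\end{proof}

Given one weight $\lambda_F$, there are at most $N^C$ assignments $\bl$, and their Casimir numbers differ from $c_2(\lambda_F)$ by $O(1+\sqrt{c_2(\lambda_F)})$. So $W_L$ extends to an entire function on the complex hyperplane $\sum_Fa_F=T$.

We shall use the following \emph{zero area principle}: the law of the Wilson loops is unchanged by a homotopy that takes place in a subsurface of area zero, understood as a limit of positive areas. To see this, draw the two multiloops in one graph. Their holonomies differ by conjugates of holonomies around faces of the subsurface, and these tend to the identity in probability with the areas of the faces. For example, $\E|\tr H_\ell|^2$ is a value of $W_L$, where $L$ consists of $\ell$ and a reversed parallel copy, with zero area between them.

\section{Proofs of Theorems \ref{thm:simple} and \ref{thm:best}}\label{sec:simple}

In this section $\ell$ is simple and bounds a disk of area $t$. We first show that both moments are determined by the function $\Lambda_\lambda$.

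\begin{proposition}\label{prop:exact}
Let $\Pi_\lambda(u)=e^{-u}\Lambda_\lambda(u)\Lambda_{\lambda^*}(u)$. Then $\E[\tr H_\ell]=e^{-t/2}\langle\Lambda_\lambda(t)\rangle$ and
\begin{equation}\label{eq:second}
\E|\tr H_\ell|^2=\langle\Pi_\lambda(t)\rangle+\frac1{N^2}\Big(t-\int_0^t(t-u)\langle\Pi_\lambda(u)\rangle\,du\Big).
\end{equation}
\end{proposition}

\begin{proof}
The density of $H_\ell$ is $p_t(U)\langle e^{tc_2/2}\chi_\lambda(U)/d_\lambda\rangle$. So for any representation $V$,
\[
\E[\chi_V(H_\ell)]=\Big\langle\sum_\mu[V_\lambda\otimes V:V_\mu]\frac{d_\mu}{d_\lambda}e^{-t(c_2(\mu)-c_2(\lambda))/2}\Big\rangle .
\]
Taking $V=\C^N$ gives the first formula. Take now $V=\C^N\otimes(\C^N)^*$, and let $N^2Y_\lambda(t)$ be the sum inside the brackets. The weight $\lambda$ has multiplicity $\nu(\lambda)$, and the highest weights $\lambda+e_i-e_j$, $i\neq j$, have multiplicity one.

Put $A_i=d_{\lambda+e_i}/d_\lambda$, $B_j=d_{\lambda-e_j}/d_\lambda$ and $\delta_{ij}=x_i-x_j+1$. If $A_iB_j\neq0$, then $\delta_{ij}\neq0$. In that case $\lambda+e_i-e_j$ is a highest weight different from $\lambda$ exactly when $\delta_{ij}\neq\pm1$, and then
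\[
\frac{d_{\lambda+e_i-e_j}}{d_\lambda}=A_iB_j(1-\delta_{ij}^{-2}),\qquad c_2(\lambda+e_i-e_j)-c_2(\lambda)=\frac{2\delta_{ij}}N .
\]
Summing over the pairs with $A_iB_j\neq0$, we obtain
\[
N^2Y_\lambda(t)=\nu+\sum A_iB_j(1-\delta_{ij}^{-2})e^{-t\delta_{ij}/N},\qquad N^2\Pi_\lambda(t)=\sum A_iB_je^{-t\delta_{ij}/N}.
\]
Therefore $(Y_\lambda-\Pi_\lambda)''=-\Pi_\lambda/N^2$. We have $Y_\lambda(0)=\Pi_\lambda(0)=1$ and $\Pi_\lambda'(0)=-1$. By Lemma \ref{lem:PP}, adding a box increases $c_2$ by $1+2m/N$ on average, and then removing one increases it by $1-2m/N-2/N^2$. So $Y_\lambda'(0)=-1+N^{-2}$. Integrating twice gives \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Write $\Lambda_\lambda(t)=1-tm/N+b$, where $b=\bE_\lambda[e^{-tX}-1+tX]$. Then $b>0$ for $\lambda\neq0$, and $\E[\tr H_\ell]=e^{-t/2}(1+\langle b\rangle)>e^{-t/2}$. The weight $\lambda=0$ has $X=0$ and contributes to no error term. Assume from now on that $\lambda\neq0$, so that $\zeta\geq1/2$.

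\emph{The expectation.} We bound the last term of \eqref{eq:taylor}. The atom with $\lambda+e_i=0$, if there is one, has $X=-1$ and contributes nothing. For the other atoms $c_2(\lambda+e_i)\geq1$, so $-X\leq c_2/2$ by \eqref{eq:Q}. Differentiating $h_t$ gives
\[
e^{-t/2}|h_t(X)-h_t(-1)|\leq C|X+1|\,\bar T^4(1+t)\,e^{t(\max(1,-X)-1/2)} .
\]
If $c_2\geq3/2$, then $\max(1,-X)-1/4\leq\zeta$, so this is at most $C|X+1|\bar T^4e^{T\zeta}$. If $c_2<3/2$, then $X\geq-3/4$, and the left side is at most $e^{-t/2}\varrho(t)\leq4|X+1|e^{T\zeta}$. Since $\bE_\lambda|X^3(X+1)|\leq3c_2^2/N^3$, the bound \eqref{eq:dom} yields \eqref{eq:exp}.

\emph{The variance.} Let $\eta=\max(1/4,-\min X)$, and let $\eta^*$ and $b^*$ be the analogues of $\eta$ and $b$ for $\lambda^*$. We claim that
\begin{equation}\label{eq:eta}
\eta-\tfrac12,\quad\eta^*-\tfrac12,\quad\eta+\eta^*-1\quad\text{are at most }\zeta .
\end{equation}
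They are at most $1+2\sqrt{c_2}$ by \eqref{eq:support}. The first two are at most $c_2/2$ by \eqref{eq:Q}, and hence so is the third if $\eta$ or $\eta^*$ equals $1/4$. Otherwise the third is $-\delta_{ij}/N$ for a pair with $A_iB_j\neq0$. This is at most $c_2/2$, because either $2\delta_{ij}/N=c_2(\mu)-c_2(\lambda)$ for a highest weight $\mu$, or $\delta_{ij}=1$, or $\delta_{ij}=-1$ and $N\geq2$.

By Taylor's formula and \eqref{eq:elem},
\[
b\leq\frac{c_2}{N^2}\int_0^t(t-u)e^{u\eta}du\leq C\frac{\bar T^2c_2}{N^2}e^{t\eta},\qquad t|m|\leq C\bar T\sqrt{c_2}\,e^{t/4}.
\]
We insert these bounds, with \eqref{eq:eta} and \eqref{eq:dom}, in
\[
\Pi_\lambda(t)=e^{-t}\Big(1+b+b^*-\frac{t^2m^2}{N^2}+\frac{tm}N(b-b^*)+bb^*\Big).
\]
The last two terms have average $O(N^{-3})$, and $e^{-t}\langle b\rangle^2=O(N^{-4})$. Hence
\[
\langle\Pi_\lambda(t)\rangle-\E[\tr H_\ell]^2=-t^2e^{-t}\langle m^2\rangle/N^2+O(N^{-3}).
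\]
The same bounds give $|\Pi_\lambda(u)-e^{-u}|\leq CN^{-2}(1+\bar T^2c_2)^2e^{u\zeta}$ for $u\leq t$. Moreover $\int_0^t(t-u)e^{u\zeta}du\leq4e^{T\zeta}$. So the last term of \eqref{eq:second} is $(1-e^{-t})/N^2+O(N^{-4})$, which proves \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:best}]
The numerator in \eqref{eq:var} is at most $1$, and it tends to $1$, uniformly in $N$, when $t=T/2\to\infty$. This settles the variance.

For the expectation we must maximize $\Psi=\frac12e^{-t/2}(t^2\cE+\varrho(t)\cE^0)$. Taking $g=1$, $T=\tau/N$ and $t/T\to1$, Proposition \ref{prop:fermi} gives $\Psi\to\kappa(\tau)$. This is the lower bound.

For the upper bound, write $\cE(u)$ for the value of $\cE$ at total area $u$. It decreases in $u$, since $\log Z_N$ is convex. So $\Psi\leq\frac12e^{-t/2}(t^2+\varrho(t))\cE(t)$. Consider a sequence of parameters with $N\to\infty$. After extracting a subsequence, we may assume that $t$ and $Nt$ have limits in $[0,\infty]$, and that either $g=1$ or $g\geq2$ throughout.

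If $t\to0$, then $\limsup\Psi\leq\kappa_*$, by Proposition \ref{prop:fermi} for $g=1$ and by Lemma \ref{lem:mom} for $g\geq2$.

Suppose that $t$ has a positive finite limit, still denoted by $t$, and put $\omega=4\sinh^2(t/4)$. Theorem \ref{thm:quoted} and convexity give $\limsup\cE(t)\leq v+2M$, where
\[
v=-2(\log\theta)'(t)\leq\min\Big(\frac1t,\frac2\omega\Big),\qquad M=\sum_{j\geq1}\frac1{4\sinh^2(jt/4)}\leq\frac{\pi^2}{6\omega}.
\]
The two bounds on $v$ come from the monotonicity of $\sqrt t\,\theta(t)$ and from $v\leq2\sum_kke^{-kt/2}$. Comparing Taylor coefficients gives $t\omega\leq\frac32\varrho$ and $t^2+3\varrho\leq4e^{t/2}\omega$. Therefore
\[
\limsup\Psi\leq\frac{e^{-t/2}}\omega\Big(\frac{\pi^2}6(t^2+\varrho)+\frac74\varrho\Big)\leq\frac{\pi^2}6\,\frac{t^2+3\varrho}{e^{t/2}\omega}\leq\frac{2\pi^2}3 .
\]

Finally let $t\to\infty$. Then $2\Psi\leq(1+o(1))\sum_\lambda c_2e^{-t(c_2-1)/2}$, and the sum is nonincreasing in $t$. For a fixed value of $t$ it converges as $N\to\infty$, by Theorem \ref{thm:quoted}, and its limit tends to $4$ as $t\to\infty$. So $\limsup\Psi\leq2$.
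\end{proof}

\section{Small area asymptotics}\label{sec:small}

In this section $g=1$ and $T\leq1$. We write $\Delta_K$ for the set of \emph{real} vectors $a$ with $\sum_Fa_F=T$ and $|a_F|\leq KT$, and $\Delta^+$ for the simplex of nonnegative ones. Constants may depend on $K$ and on the homeomorphism type of the multiloop.

Let $e(L)$ be the number of noncontractible loops in $L$. If the total homology class of $L$ is not zero, then $W_L=0$, because \eqref{eq:DS} is invariant under multiplication of the edge variables by a $\U(1)$-valued cocycle. We therefore consider only null-homologous multiloops.

For a contractible loop $\ell$, each bounded region of $\tilde\ell$ is a finite union of copies of regions of $L$. So $\cA$ and $\cB$ are linear in $a$. The planar master field is the trace of a word in free unitary Brownian motions indexed by the bounded regions, and is a polynomial in the areas and their exponentials \cite{Lev2}. Thus $\Phi(\ell)$ is entire in $a$, satisfies the zero area principle, and equals $1+O(T)$ on $\Delta_K$. Lemma \ref{lem:mom} gives $|\cQ(\ell)|\leq C\min(1,NT)$ on $\Delta_K$. We shall prove the following.

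\begin{proposition}\label{prop:main}
Let $L$ be a null-homologous multiloop. For every $K$, uniformly on $\Delta_K$,
\[
W_L=\begin{cases}
\Phi_L+N^{-2}\sum_i\cQ(\ell_i)+O(TN^{-2})&\text{if }e(L)=0,\\
\cS N^{-2}+O(N^{-2})&\text{if }e(L)=2,\\
O(T^{-1}N^{-2})&\text{if }e(L)\geq3.
\end{cases}
\]
\end{proposition}

\subsection{Deformations of multiloops}

At a double point $v$, let $F_1,\dots,F_4$ be the adjacent regions in cyclic order, with $F_1$ between the two outgoing strands. Put $D_v=\partial_{F_1}-\partial_{F_2}+\partial_{F_3}-\partial_{F_4}$, which we also regard as a vector. Let $L_v$ be the multiloop obtained by smoothing $v$ according to the orientation. It has one double point fewer.

The Makeenko--Migdal equation \cite[Theorem 2]{DGHK} computes $D_v$ of the expectation of any product of Wilson loops and their conjugates, repetitions being allowed. Each factor that passes twice through $v$ contributes the expectation with that factor split in two at $v$. Each ordered pair of distinct factors, passing along the first and the second strand respectively, contributes $\pm N^{-2}$ times the expectation with the two factors merged. In particular,
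\begin{equation}\label{eq:MM}
D_vW_L=\begin{cases}W_{L_v}&\text{if $v$ is a double point of a single loop},\\ \pm N^{-2}W_{L_v}&\text{otherwise}.\end{cases}
\end{equation}
By analyticity, this holds for negative areas as well.

A function on the regions is orthogonal to all the $D_v$ exactly when its jump across the arcs of $L$ is constant along each loop. Two consequences will be used:
\begin{itemize}
\item for one noncontractible loop, the $D_v$ span all vectors of sum zero;
\item for two noncontractible loops with opposite classes, they span the orthogonal complement of the constants and of a function $\bn_L$ that jumps by $1$ across each arc.
\end{itemize}

We also need a theorem of de Graaf and Schrijver \cite{dGS}. \emph{Any multiloop can be transformed, by isotopies and Reidemeister moves that never increase the number of double points, into a minimal one: each loop, and each pair of loops, then has the least number of crossings allowed by free homotopy.} Each move removes a monogon, removes a bigon or flips a triangle. Let $F$ be this region and $L'$ the new multiloop. By the zero area principle and analyticity,
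\begin{equation}\label{eq:move}
W_L(a)=W_{L'}(a')\qquad\text{whenever }a_F=0,
\end{equation}
where $a'$ is obtained by adding the areas of the regions that merge and giving area zero to a new triangle. The same identity holds for $\Phi$, $\cA$ and $\cB$.

\subsection{Two a priori estimates}

\begin{lemma}\label{lem:L4}
If $\ell$ is not contractible, then $\|\tr H_\ell\|_4\leq C\sqrt{N_T}/N$ on $\Delta^+$.
\end{lemma}

\begin{proof}
Put $\delta=\sqrt{N_T}/N\geq1/N$ and $f=\E|\tr H_\ell|^4$. We argue by induction on the number of double points. Smoothing $\ell$ at $v$ produces two loops with fewer double points, and at least one of them, say $\ell'$, is not contractible. The Makeenko--Migdal equation and H\"older's inequality give
\[
|D_vf|\leq4\|\tr H_{\ell'}\|_4f^{3/4}+12N^{-2}f^{1/2}\leq C\delta(f+\delta^4)^{3/4}.
\]
Since the $D_v$ span the directions of $\Delta^+$, the function $(f+\delta^4)^{1/4}$ varies by $O(\delta)$ on $\Delta^+$. It is therefore enough to prove the bound at one point of $\Delta^+$. By the zero area principle, we may also replace $\ell$ by any loop obtained through the moves above.

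Let the class of $\ell$ be $k$ times that of a simple loop $\gamma$. Applying the theorem of de Graaf and Schrijver to $(\ell,\gamma)$, we may assume that $\ell$ is disjoint from $\gamma$. Put all the area in the region containing $\gamma$. Then $\tr H_\ell$ has the law of $\tr H_\gamma^k$. The density of $H_\gamma$ is $\langle|\chi_\lambda|^2\rangle$, and Lemma \ref{lem:ribbon} concludes the proof.
\end{proof}

The next lemma transfers estimates to negative areas, at the cost of a small power of $N$.

\begin{lemma}\label{lem:extra}
Let $f$ be entire on the hyperplane $\sum_Fa_F=T$. Assume that for some $p$ and every $R$, we have $|f|\leq C_RN^p$ when $\max_F|a_F|\leq RT$. If $|f|\leq CN^{-1/2}\delta$ on $\Delta^+$, with $\delta\geq N^{-2}$, then $|f|\leq C_K\delta$ on $\Delta_K$. The growth assumption holds for $f=W_L$.
\end{lemma}

\begin{proof}
Let $a^0$ be the barycentre of $\Delta^+$ and $a\in\Delta_K$. There is $c\in(0,1)$, depending only on $K$ and the number of regions, such that $a^0+z(a-a^0)\in\Delta^+$ for $z\in[-c,c]$. Apply the two-constants theorem to $z\mapsto f(a^0+z(a-a^0))$ in the disk $|z|<R$ slit along $[-c,c]$. If $\omega$ is the harmonic measure of the circle seen from $z=1$, we get
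\[
|f(a)|\leq(CN^{-1/2}\delta)^{1-\omega}(C_{R,K}N^p)^\omega\leq C'\delta N^{-1/2+\omega(p+5/2)} .
\]
As $R\to\infty$ we have $\omega\to0$, so a fixed large $R$ proves the first assertion. For the second, Lemma \ref{lem:char} and the remark after it give $|W_L|\leq N^{p'}\langle e^{CRT(1+\sqrt{c_2})}\rangle$, with $p'$ independent of $R$. The average is bounded by Lemma \ref{lem:mom}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}

\begin{proof}[Proof of Proposition \ref{prop:main}]
If $e(L)\geq3$, H\"older's inequality and Lemma \ref{lem:L4} give
\[
|W_L|\leq CN_T^{3/2}N^{-3}\leq CN^{-1/2}\,T^{-1}N^{-2}
\]
on $\Delta^+$, and Lemma \ref{lem:extra} applies.

For $e(L)\in\{0,2\}$, let $M_L$ be the main term in the statement, and let $\delta_L$ be the claimed error, $TN^{-2}$ or $N^{-2}$. We use induction on the number $n$ of double points, for all multiloops and all $K$ at once.

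\medskip\noindent\emph{Step 1: the derivatives.} We claim that for such a multiloop with at most $n$ double points, on $\Delta_K$,
\begin{equation}\label{eq:deriv}
|D_v(W_L-M_L)|\leq C\delta_L/T .
\end{equation}
The proposition is already known for $L_v$.

If $e(L)=2$, then $M_L$ is constant. Either $e(L_v)\geq2$, and $W_{L_v}=O(T^{-1}N^{-2})$. Or $v$ merges the two noncontractible loops, and then $W_{L_v}=O(1)$ comes with a factor $N^{-2}$ in \eqref{eq:MM}. This gives \eqref{eq:deriv}.

Let $e(L)=0$. The derivative $D_v$ of a function of the areas of $\tilde\ell_i$ is the sum of the corresponding derivatives at the lifts of $v$, and only the lifts that are double points of $\tilde\ell_i$ contribute. Around a double point of a loop, its winding number takes the values $j,j\pm1,j,j\mp1$. So $D_v\cA=0$, and each such point contributes $-2$ to the derivative of the integral of the squared winding number. There are three cases.
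\begin{itemize}
\item If $v$ is a crossing of two different loops, then $D_vM_L=0$ and $D_vW_L=O(N^{-2})$.
\item If $v$ splits $\ell_i$ into two contractible loops, then exactly one lift of $v$ is a double point of $\tilde\ell_i$. So $D_v\cB(\ell_i)=0$, and the planar Makeenko--Migdal equation \cite{Lev2} gives $D_vM_L=\Phi_{L_v}$. On the other hand $D_vW_L=W_{L_v}=\Phi_{L_v}+O(N^{-2})$.
\item If $v$ splits $\ell_i$ into two noncontractible loops, then no lift of $v$ is a double point of $\tilde\ell_i$. So $D_v\Phi_L=0$, $D_v\cB(\ell_i)=-2$ and $D_vM_L=\cS N^{-2}$. On the other hand $D_vW_L=W_{L_v}=\cS N^{-2}+O(N^{-2})$.
\end{itemize}
This proves \eqref{eq:deriv}.

\medskip\noindent\emph{Step 2: reduction to minimal multiloops.} Consider a move that removes or flips a region $F$, and let $v$ be a corner of $F$. The region $F$ occupies exactly one of the four corners at $v$, so its coefficient in $D_v$ is $\pm1$. Moving $a$ along $D_v$ for a time $|a_F|\leq KT$, we reach a point of $\Delta_{CK}$ where $a_F=0$. By \eqref{eq:deriv}, this changes $W_L-M_L$ by $O(\delta_L)$. We can then perform the move, by \eqref{eq:move}.

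After finitely many moves, we may assume that $L$ is minimal. Its contractible loops are then simple and disjoint from all the others. Denote by $s_j$ the sum of the $a_F$ over the regions inside the $j$-th of them.

\medskip\noindent\emph{Step 3: minimal multiloops with $e(L)=0$.} Here
\[
M_L=e^{-\sum s_j/2}+\frac{\cE}{2N^2}\sum_js_j^2 .
\]
The coefficient $I(\bl)$ is the product, over the loops, of the dimension just inside the loop divided by $N$ times the dimension just outside. Let $\lambda$ be the weight of the outer region.

Consider an innermost loop, with weight $\mu$ just outside it. Summing over the weight inside removes the loop, gives its area to the surrounding region, and produces the factor $e^{-s_j/2}\Lambda_\mu(s_j)$ or $e^{-s_j/2}\Lambda_{\mu^*}(s_j)$, according to the orientation. By \eqref{eq:lip}, replacing $\mu$ by $\lambda$ in this factor costs $O(TN^{-2}\langle e^{CT\sqrt{c_2}}\rangle)=O(TN^{-2})$. Repeating this for every loop, we obtain
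\[
W_L=e^{-\sum s_j/2}\Big\langle\prod_j\Lambda_{\lambda^{(j)}}(s_j)\Big\rangle+O(TN^{-2}),\qquad\lambda^{(j)}\in\{\lambda,\lambda^*\}.
\]
Expand the product in the variables $\Lambda_{\lambda^{(j)}}(s_j)-1$. By Lemma \ref{lem:small}, the terms of degree at least two have average $O(TN^{-2})$, and the linear terms give $\sum_js_j^2\cE/(2N^2)+O(TN^{-2})$. Since $s_j^2\cE=O(1)$ and $e^{-\sum s_j/2}=1+O(T)$, we get $W_L=M_L+O(TN^{-2})$.

\medskip\noindent\emph{Step 4: minimal multiloops with $e(L)=2$.} Let $L'$ consist of the two noncontractible loops. On $\Delta^+$, Proposition \ref{prop:exact} and Lemma \ref{lem:small} show that the $j$-th contractible loop satisfies $\|\tr H-e^{-s_j/2}\|_2\leq C\sqrt T/N$. With Lemma \ref{lem:L4}, this gives
\[
\big|W_L-e^{-\sum s_j/2}W_{L'}\big|\leq C\frac{N_T}{N^2}\frac{\sqrt T}N\leq CN^{-5/2}\qquad\text{on }\Delta^+ .
\]
By Lemma \ref{lem:extra}, the left side is $O(N^{-2})$ on $\Delta_K$. Since $T\cS=O(1)$, it remains to treat $L'$.

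The two loops of $L'$ have classes $\pm k\gamma$ with $\gamma$ primitive, and they are disjoint by minimality. Two regions of $L'$ are annuli, on which the values of $\bn_{L'}$ differ by $k$, and the other regions are disks. So a displacement of size $O(T)$ in the span of the $D_v$ brings $a$ to a vector supported on the two annuli, with areas $s$ and $T-s$. By \eqref{eq:deriv}, it changes $W_{L'}$ by $O(N^{-2})$.

For $0<s<T$, the zero area principle gives $W_{L'}=\E[\tr(A^k)\overline{\tr(B^k)}]$, where $A$ and $B$ are the holonomies of two parallel simple loops. Their conjugacy classes have the joint density
\[
\frac1{Z_N(1,T)}\sum_{\lambda,\mu}e^{-(T-s)c_2(\lambda)/2-sc_2(\mu)/2}\chi_\lambda(A)\overline{\chi_\mu(A)}\chi_\mu(B)\overline{\chi_\lambda(B)} .
\]
By \eqref{eq:MN}, $N^2W_{L'}$ is the first average in Lemma \ref{lem:ribbon}. This identity extends to all real $s$ by analyticity, and the lemma gives $W_{L'}=\cS N^{-2}+O(N^{-2})$.
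\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The expectation is the case $L=(\ell)$ of Proposition \ref{prop:main}. Adding a reversed parallel copy gives $\E|\tr H_\ell|^2=\Phi^2+2\cQ N^{-2}+O(TN^{-2})$. Since $\Phi=1+O(T)$ and $\cQ^2\leq CNT$, the variance is $O(TN^{-2})$. There are finitely many loops with $n$ double points on the torus up to homeomorphism, so the constants depend only on $n$.
\end{proof}

\section{Large area and higher genus asymptotics}\label{sec:large}

We return to nonnegative areas, and treat the cases not covered by Section \ref{sec:small}.

\begin{proposition}\label{prop:large}
Let $L$ be a multiloop on a surface of genus $g$. If $g\geq2$, or if $g=1$ and $T\geq1$, then $|W_L-\Phi_L|\leq C_LN^{-2}$, where $C_L$ depends only on the homeomorphism type of the surface with the multiloop.
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Let $k$ denote the largest size of a weight in $\bl$. The sizes of the other weights are at least $k-C$.

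\medskip\noindent\emph{Step 1: truncation.} Shifting all the weights by the same constant does not change $I(\bl)$, since $\prod_f\det h_{\partial f}=1$. By convexity of $x\mapsto x^2$, the sum of the exponentials in \eqref{eq:char} over these shifts is at most
\begin{equation}\label{eq:shift}
\theta(T)\exp\Big(-\frac T2\min_Fc_2^0(\lambda_F)\Big).
\end{equation}
So we can restrict \eqref{eq:char} to $k\leq k_N$, with an error $O(\theta(T)N^{-2})$. For $g\geq2$ we take $k_N$ to be a large constant, by Lemma \ref{lem:char} and Theorem \ref{thm:quoted}. For $g=1$ and $T\geq1$ we take $k_N=\log^2N$, by \eqref{eq:elem}.

The remaining assignments are given by a family of classes $\pi=(\alpha_F,\beta_F)_F$ and a common middle coordinate $q\in\Z$. If $\mathrm{ct}(\alpha)$ denotes the sum of the contents of $\alpha$, then \eqref{eq:c2} reads
\begin{equation}\label{eq:stable}
c_2=|\alpha|+|\beta|+q^2+2z\big(\mathrm{ct}(\alpha)+\mathrm{ct}(\beta)+q(|\alpha|-|\beta|)\big),\qquad z=1/N .
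\end{equation}

\medskip\noindent\emph{Step 2: rationality and parity.} By Koike's formula \cite{Koi}, the character of class $(\alpha,\beta)$ with $q=0$ is
\[
\sum_\gamma(-1)^{|\gamma|}s_{\alpha/\gamma}(U)\,s_{\beta/\gamma'}(U^{-1}),
\]
where a prime denotes transposition. This is a polynomial in the $\Tr U^j$, $j\neq0$, that does not depend on $N$. Changing the signs of all these traces transposes $\alpha$ and $\beta$ and multiplies the character by $(-1)^{|\alpha|+|\beta|}$.

By Weingarten calculus \cite{CS,MP}, the Haar integral of a product of $r$ traces of words of total length $l$ is, for $N\geq l$, a rational function of $N$ with the parity of $r$. Its denominator divides $\prod_{|j|\leq l}(N+j)^l$.

It follows from \eqref{eq:I} that $I(\bl)$ is a rational function $I_\pi(z)$ for $N\geq D:=C(k+1)^2$, and that $I_{\pi'}(z)=I_\pi(-z)$. Since $|I(\bl)|\leq N^p$, we can write $z^pI_\pi(z)=P(z)/R(z)$, where $P$ is a polynomial of degree at most $D$, and $R$ is a product of at most $D$ factors $1+jz$ with $|j|\leq D$.

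Let $M=4D^2$. On $|z|\leq1/M$, both $R$ and $1/R$ are bounded by an absolute constant. So $|P(1/N)|\leq C$ for all $N\geq M$. These points are $M^{-2}$-dense in $[0,1/M]$, and Markov's inequality $\|P'\|_\infty\leq2D^2M\|P\|_\infty$ on this interval gives $\|P\|_\infty\leq C$. Iterating it to bound the Taylor coefficients at $0$, we obtain
\[
|z^pI_\pi(z)|\leq C\qquad\text{for }|z|\leq r_k:=1/(8D^4).
\]

\medskip\noindent\emph{Step 3: expansion.} Let $G_\pi(z)=I_\pi(z)\sum_q\exp(-\frac12\sum_Fa_Fc_2(\lambda_F))$, with $c_2$ given by \eqref{eq:stable}. Changing $q$ into $-q$ shows that $G_{\pi'}(z)=G_\pi(-z)$. For $|z|\leq r_k$, the real part of \eqref{eq:stable} is at least $(|\alpha|+|\beta|+q^2)/2$. Since $\theta(T/2)\leq\sqrt2\,\theta(T)$, we get
\[
|z^pG_\pi(z)|\leq C\theta(T)e^{-T(k-C)_+/4}\qquad\text{for }|z|\leq r_k .
\]
By Cauchy's estimates, the Laurent coefficients of $G_\pi$ of order at most $1$ are bounded by $C\theta(T)r_k^{-p-2}e^{-T(k-C)_+/4}$. The remainder at $z=1/N$ is bounded by $N^{-2}$ times the same quantity, because $1/N\leq r_k/2$ for $k\leq k_N$.

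If $g\geq2$, we sum over a fixed finite set of families $\pi$. If $g=1$ and $T\geq1$, these bounds are summable over all $\pi$, and the part $k>\log^2N$ of the sum is smaller than any power of $1/N$. In both cases, uniformly in $a$,
\[
Z_N(g,T)W_L(a)=\sum_{j=-p}^1\gamma_j(a)N^{-j}+O(\theta(T)N^{-2}),
\]
with coefficients independent of $N$. Those with $j<0$ vanish, because the left side is bounded in $N$, and $\gamma_1=0$ by parity. The same argument applies to $Z_N(g,T)\geq\theta(T)$ itself. Dividing, we find that $W_L$ is within $O(N^{-2})$ of its limit, uniformly in $a$. For positive areas this limit is $\Phi_L$, by \cite{DL2,Dah}. The bound extends to nonnegative areas by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $L$ be either $\ell$, or $\ell$ together with a reversed parallel copy. For $g=1$ and $T\leq1$, the theorem follows from Theorem \ref{thm:torus} and from the case $e(L)=2$ of Proposition \ref{prop:main}. For $g=1$ and $T\geq1$, it follows from Proposition \ref{prop:large}, since then $\cS\leq C$.

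For $g\geq2$, it remains to make the constant of Proposition \ref{prop:large} independent of the genus. We may assume $N\geq2$. Removing all handles from the regions leaves one of finitely many types of multiloops. Lemma \ref{lem:char}, applied to these types, gives $|I(\bl)|\leq N^pd_{\lambda_F}^{2-2g_F}$, where $g_F$ is the genus of $F$ and $p$ depends only on $n$.

A nonconstant weight has dimension at least $N$. By \eqref{eq:shift} and Theorem \ref{thm:quoted}, the terms of \eqref{eq:char} with $d_{\lambda_F}>1$ therefore contribute at most $C\theta(T)N^{p'-2g_F}$ when $g_F\geq2$, where $p'$ depends only on $n$. The terms with $d_{\lambda_F}=1$ do not depend on $g_F$. The same statements hold for the partition function, with $g$ in place of $g_F$.

Choose $g_*\geq2$ with $2g_*\geq p'+2$. Lowering to $g_*$ every $g_F$ that exceeds it changes $W_L$ by $O(N^{-2})$, and so does not change its limit $\Phi_L$. This leaves finitely many homeomorphism types for each $n$, and Proposition \ref{prop:large} applies to each of them.
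\end{proof}

\end{document}
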